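\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of the computable criteria for ballisticity]{A short
proof of the computable criteria for ballisticity of random walks in
elliptic random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ram\'\i rez and Ribeiro proved that a planar random walk in an i.i.d.\
elliptic environment is ballistic under the polynomial condition and two
integrability conditions, $(E)_0$ and $(X)_1$, on the law at one site. We
give a short proof. Local trapping is controlled by four greedy paths, which
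replace exploration processes and network flows. The passage to large boxes
is made with H\"older's inequality, which replaces the atypical quenched exit
estimate. Only two of the requirements in $(X)_1$ are used. The argument also
gives their criterion in dimensions $d\ge2$ and their central limit theorems.
\end{abstract}

\maketitle

\section{Introduction}

A directionally transient random walk in an i.i.d.\ environment on $\Z^d$,
$d\ge 2$, may have zero speed if its jump probabilities are not bounded away
from zero, because a few sites can then hold it for a time of infinite mean.
Criteria for ballisticity in this setting therefore have two parts. A global
condition, such as Sznitman's $(T')$ \cite{Sz01,Sz02} or the polynomial
condition $(P)_M$ of Berger, Drewitz and Ram\'\i rez \cite{BDR14}, controls
the shape of the path. A local condition excludes small traps.

Ram\'\i rez and Ribeiro \cite{RR22} found a local condition in dimension two,
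called $(X)_1$, which involves only the law at a single site. The first
purpose of this article is to give a short proof of their theorem. The second
is to recover, with little extra work, their criterion in terms of the exit
time from a box, which applies in every dimension $d\ge2$.

\subsection{Ballisticity without uniform ellipticity}

Let $U=\{\pm e_1,\dots,\pm e_d\}$. An environment is a family of probability
vectors $(\omega(x,e))_{e\in U}$, $x\in\Z^d$, which we take to be i.i.d.\
under a law $\P$. Under the \emph{quenched} law $P_{x,\omega}$, the Markov
chain $(X_k)_{k\ge0}$ starts at $x$ and jumps from $y$ to $y+e$ with
probability $\omega(y,e)$. The \emph{annealed} law is
$P_x=\E[P_{x,\omega}(\cdot)]$. We write $|x|$ for the sup norm,
$B_r=\{x\in\Z^d:|x|\le r\}$, and
\[
T_V=\inf\{k\ge0:X_k\notin V\},\qquad H_y^+=\inf\{k\ge1:X_k=y\}.
\]

Condition $(E)_0$ asks for exponents $\eta(e)>0$ with
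$\E[\omega(0,e)^{-\eta(e)}]<\infty$ for every $e\in U$. We use the polynomial
condition in the form given in \cite{CR14}. Complete $\ell\in S^{d-1}$ to an
orthonormal basis $\ell,u_2,\dots,u_d$. Then $(P)_M^\ell$ holds if, for some
$L\ge c_0$ and $0<\tilde L\le70L^3$,
\begin{equation}\label{eq:P}
P_0(X_{T_V}\cdot\ell<L)\le L^{-M},\qquad
V=\{x\in\Z^d:|x\cdot\ell|<L,\ \max_i|x\cdot u_i|<\tilde L\}.
\end{equation}
Here $c_0$ is an explicit constant depending on $d$ and $\P$ (see
\cite[Section 1.1]{BRS16}). The version with slabs that is written in
\cite{RR22} is also covered, as we check in Section \ref{sec:comp}.

For uniformly elliptic environments, Sznitman \cite{Sz02} proved that $(T')$
implies ballisticity, and a recent preprint \cite{OAI26} obtains the same
conclusion from directional transience alone. Without uniform ellipticity
both implications fail \cite{ST11,BRS16}. Campos and Ram\'\i rez \cite{CR14}
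showed that $(P)_M$ still implies $(T')$ under $(E)_0$, and gave a local
condition for ballisticity. It was weakened by Bouchet, Ram\'\i rez and Sabot
\cite{BRS16}, and then by Fribergh and Kious \cite{FK16}. These criteria, and
those of \cite{RR22}, rest on the atypical quenched exit estimate
\cite[Proposition 4.1]{CR14}, which is proved by renormalization.

\subsection{Main results}

Let $d=2$. A \emph{quadrant} is an unordered pair $q=\{e,f\}$ of orthogonal
elements of $U$, so there are four quadrants. Put
\[
Q_{e,f}=\max\{\omega(0,e),\omega(0,f)\},\qquad
Q_e=\max_{g\in U\setminus\{-e\}}\omega(0,g).
\]
\emph{Condition $(X)_a$} of \cite{RR22} asks for nonnegative exponents
$\alpha_q=\alpha_{e,f}$ and $\beta_e$ such that, for all orthogonal
$e,f\in U$,
\begin{gather}
\E\big[Q_e^{-\beta_e}\big]<\infty,\qquad
\E\big[Q_{e,f}^{-\alpha_{e,f}}\big]<\infty,\qquad
\E\big[Q_e^{-\beta_f}Q_{e,-f}^{-\alpha_{e,-f}};\,Q_e=\omega(0,f)\big]<\infty,
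\notag\\
\beta_e+\beta_{-e}>a,\qquad \alpha_{e,f}+\beta_{-e}+\beta_{-f}>a,\notag\\
\E\big[Q_{e,f}^{-\alpha_{e,f}}\,Q_{e,-f}^{-\alpha_{e,-f}}\big]<\infty,
\label{eq:corr}\\
\textstyle\sum_q\alpha_q>a.\label{eq:square}
\end{gather}
In the diagrams of \cite{RR22}, $Q_{e_1,e_2}$ is $Q_\llcorner$ and $Q_{e_1}$
is $Q_\vdash$. The following is the main theorem of that paper.

\begin{theorem}\label{thm:X}
Let $d=2$. Assume $(E)_0$, $(X)_1$ and $(P)_M^\ell$ for some $M\ge35$ and
$\ell\in S^1$. Then there is a deterministic $v$ with $v\cdot\ell>0$ such
that $X_n/n\to v$, $P_0$-almost surely.
\end{theorem}

Of the requirements in $(X)_a$, our proof uses only \eqref{eq:corr} and
\eqref{eq:square}. The exponents $\beta_e$, and with them the conditions on
edges and wedges, can be dropped.

Now let $d\ge2$. \emph{Condition $(B)_a^b$} holds if, for some integer
$R\ge0$ and some $c>0$,
\begin{equation}\label{eq:B}
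E_0\big[T_{B_R}^{a+c}\big]<\infty\qquad\text{and}\qquad
R+2>\frac{a(a+c)}{bc}.
\end{equation}
Let $\eta_*$ be the maximum of $\eta(e)\wedge\eta(f)$ over orthogonal
$e,f\in U$. The next two results are also from \cite{RR22}.

\begin{theorem}\label{thm:B}
Let $d\ge2$. Assume $(E)_0$, $(B)_1^{\eta_*}$ and $(P)_M^\ell$ for some
$M\ge15d+5$ and $\ell\in S^{d-1}$. Then the conclusion of Theorem
\ref{thm:X} holds.
\end{theorem}

\begin{theorem}\label{thm:CLT}
Replace $(X)_1$ by $(X)_2$ in Theorem \ref{thm:X}, or $(B)_1^{\eta_*}$ by
$(B)_2^{\eta_*}$ in Theorem \ref{thm:B}. Then
$n^{-1/2}(X_{\lfloor n\cdot\rfloor}-\lfloor n\cdot\rfloor v)$ converges in
law to a Brownian motion with deterministic non-degenerate covariance, both
under $P_0$ and under $P_{0,\omega}$ for $\P$-almost every $\omega$.
\end{theorem}

We deduce all three from one statement about the escape probability
\[
\pi_r=P_{0,\omega}(T_{B_r}<H_0^+),
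\]
which is nonincreasing in $r$. Say that \emph{condition $(L)_\kappa$} holds
if, for some constant $C$,
\[
\E[\pi_r^{-\kappa}]\le e^{Cr^d}\qquad\text{for all integers }r\ge1.
\]

\begin{theorem}\label{thm:tau}
Let $d\ge2$ and $\kappa>1$. Assume $(E)_0$, $(L)_\kappa$ and $(P)_M^\ell$ for
some $M\ge15d+5$ and $\ell\in S^{d-1}$. Then the first regeneration time in
direction $\ell$ satisfies $E_0[\tau_1^a]<\infty$ for all $a\in[1,\kappa)$.
\end{theorem}

Condition $(L)_\kappa$ allows a constant factor to be lost at every site of
the box, and so it is easy to verify. To prove Theorem \ref{thm:tau} we show
that, for moments of order below $\kappa$, the bound $e^{Cr^d}$ improves to
$e^{Cr^\theta}$ with $\theta<1$. Such a bound is summable against the tail of
the regeneration radius given by $(T')$. At both stages we write several
lower bounds for the same escape probability and take their geometric mean.

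The proofs of Theorems \ref{thm:X}, \ref{thm:B} and \ref{thm:tau} quote two
results: the renewal structure of \cite{SZ99}, and the implication from
$(P)_M$ to $(T')$. Both are also needed in \cite{RR22}, and both apply to
some walks with zero speed \cite[Section 1.3.1]{BRS16}. We do not use the
exploration processes and flows of \cite{RR22}, the tail estimates for
$\tau_1$ of \cite{CR14,FK16}, or the atypical quenched exit estimate behind
them.

Several of the ideas have earlier sources. Paths that always take the most
likely step in a given quadrant appear in \cite{FK16}, where they start from
the corners of a hypercube and are disjoint, and in the ``orthogonal rule''
of \cite{RR22}. Here they all start at the origin and may overlap. Geometric
means of path probabilities are used, through flows, in \cite{BRS16,RR22}.
The observation that an escaping walk must cross many disjoint surfaces, any
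one of which can serve for moving sideways, comes from \cite{CR14,RR22}.
Parallel columns of blocks are used in \cite{Sz01,Sz02}, and in Kesten's
large deviation bound for first passage percolation \cite{Ke86}.

In Section \ref{sec:local} we verify $(L)_\kappa$. Section \ref{sec:proof}
contains the proofs of the four theorems. Section \ref{sec:comp} has two
remarks on the hypotheses. Constants $C$ may change from line to line. They
may depend on $\P$, $d$, $\ell$ and fixed exponents, but never on the scales
$n$, $r$, $L$. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$.

\section{Local trapping and greedy paths}\label{sec:local}

The next lemma is the only place where condition $(X)_a$ enters.

\begin{lemma}\label{lem:X}
Let $d=2$. If \eqref{eq:corr} holds, then $(L)_\kappa$ holds with
$\kappa=\sum_q\alpha_q$. In particular, $(X)_a$ implies $(L)_\kappa$ for some
$\kappa>a$.
\end{lemma}

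\begin{proof}
Let $Q_q(x)=\max_{e\in q}\omega(x,e)$ and
$W(x)=\prod_qQ_q(x)^{-\alpha_q}$. Some $g\in U$ has $\omega(0,g)\ge1/4$. The
two quadrants containing $g$ then have $Q_q(0)\ge1/4$, and the other two are
those containing $-g$. Hence
\[
W(0)\le4^\kappa\sum_{e\in U}\ \prod_{q\ni e}Q_q(0)^{-\alpha_q},
\]
and $\E[W(0)]<\infty$ by \eqref{eq:corr}.

Fix a quadrant $q=\{e,f\}$. Consider the path from $0$ which at each site
takes the more likely of the steps $e$ and $f$, with ties broken arbitrarily.
Each step increases $x\cdot(e+f)$ by one, so the path leaves $B_r$ without
visiting any site twice. Since $Q_q\le1$, this gives
\[
\pi_r\ge\prod_{x\in B_r}Q_q(x).
\]
Raise this inequality to the power $-\alpha_q$ and multiply over the four
quadrants. We obtain $\pi_r^{-\kappa}\le\prod_{x\in B_r}W(x)$. By
independence, $\E[\pi_r^{-\kappa}]\le\E[W(0)]^{|B_r|}$.
\end{proof}

The second lemma is not needed for Theorem \ref{thm:X}. It is the hyperplane
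argument of \cite{RR22}, written in terms of moments.

\begin{lemma}\label{lem:B}
Let $d\ge2$ and $a\ge1$. Then $(E)_0$ and $(B)_a^{\eta_*}$ imply $(L)_\kappa$
for some $\kappa>a$.
\end{lemma}

\begin{proof}
Take $R$ and $c$ as in \eqref{eq:B} with $b=\eta_*$, and define $\kappa$ by
\[
\frac1\kappa=\frac1{a+c}+\frac1{(R+2)\eta_*}.
\]
The second part of \eqref{eq:B} says exactly that $\kappa>a$. The quenched
mean number of visits to $0$ before $T_{B_R}$ is $1/\pi_R$. Thus
$1/\pi_R\le E_{0,\omega}[T_{B_R}]$, and $\|\pi_R^{-1}\|_{a+c}<\infty$ by
Jensen's inequality. Choose orthogonal $f_1,f_2\in U$ such that
$\omega(0,f_1)^{-\eta_*}$ and $\omega(0,f_2)^{-\eta_*}$ are integrable.

By monotonicity we may take $r>R$. Given $\omega$, there is $e\in U$ such
that the event $\{T_{B_R}<H_0^+,\ X_{T_{B_R}}\cdot e=R+1\}$ has quenched
probability at least $\pi_R/(2d)$. On this event the walk visits each of the
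sets $\Sigma_i=\{x\in B_r:x\cdot e=i\}$, $0\le i\le R+1$, before $H_0^+$; for
$i=0$ it does so at time $0$. Pick $f\in\{f_1,f_2\}$ orthogonal to $e$. If the
walk goes straight in direction $f$ from its first visit to $\Sigma_i$, it
leaves $B_r$ without stepping onto $0$. So, by the strong Markov property,
\[
\pi_r\ge\frac{\pi_R}{2d}\prod_{x\in\Sigma_i}\omega(x,f),\qquad0\le i\le R+1.
\]
The sets $\Sigma_i$ are disjoint, and the geometric mean of these bounds
gives
\[
\pi_r^{-1}\le2d\,\pi_R^{-1}\sum_{f\in\{f_1,f_2\}}\
\prod_{x\in B_r}\omega(x,f)^{-1/(R+2)}.
\]
By independence, each of the two products has norm at most $e^{Cr^d}$ in
$L^{(R+2)\eta_*}(\P)$. H\"older's inequality now yields
$\|\pi_r^{-1}\|_\kappa\le e^{Cr^d}$.
\end{proof}

\section{Proof of Theorems \ref{thm:X}, \ref{thm:B}, \ref{thm:CLT} and
\ref{thm:tau}}\label{sec:proof}

Throughout this section $d\ge2$, and we assume $(E)_0$ and $(P)_M^\ell$ with
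$M\ge15d+5$. Put $w(x)=\min_e\omega(x,e)$ and $\eta=\min_e\eta(e)$. Then
\begin{equation}\label{eq:w}
\E[w(0)^{-\eta}]<\infty.
\end{equation}

\subsection{Regeneration times}

The walk makes a first attempt to regenerate at the first time when
$X_k\cdot\ell\ge X_0\cdot\ell+1$. An attempt made at time $\sigma$ succeeds if
$X_k\cdot\ell\ge X_\sigma\cdot\ell$ for all $k\ge\sigma$. If this first fails
at time $\sigma'$, the next attempt is made at the first time when
$X_k\cdot\ell\ge\max_{j\le\sigma'}X_j\cdot\ell+1$. The time of the first
successful attempt is $\tau_1$. The same rule applied to the path after
$\tau_i$ defines $\tau_{i+1}$. Set $\tau_0=0$,
\[
D=\inf\{k\ge0:X_k\cdot\ell<X_0\cdot\ell\},\qquad
X^*=\max_{k\le\tau_1}|X_k|.
\]
These are the two results that we quote.

\begin{known}[{\cite{SZ99}; see \cite[Section 2.1]{FK16}}]\label{thm:A}
Suppose that the environment is i.i.d.\ with positive jump probabilities, and
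that $X_k\cdot\ell\to\infty$ $P_0$-a.s. Then $P_0(D=\infty)>0$ and all
$\tau_i$ are a.s.\ finite. Under $P_0$ the pieces
$(X_{\tau_i+k}-X_{\tau_i})_{0\le k\le\tau_{i+1}-\tau_i}$, $i\ge0$, are
independent. For $i\ge1$ they have the law of $(X_k)_{0\le k\le\tau_1}$ under
$P_0(\,\cdot\mid D=\infty)$. If $E_0[\tau_1]<\infty$, then $P_0$-a.s.
\[
\frac{X_n}n\longrightarrow
v=\frac{E_0[X_{\tau_1}\mid D=\infty]}{E_0[\tau_1\mid D=\infty]}.
\]
\end{known}

\begin{known}[{\cite[Theorems 1.1 and 2.4]{CR14},
\cite[Theorem 1.1]{Sz02}}]\label{thm:T}
Under $(E)_0$ and $(P)_M^\ell$ with $M\ge15d+5$, condition $(T')$ holds in
direction $\ell$. That is, $X_k\cdot\ell\to\infty$ $P_0$-a.s., and for each
$\gamma\in(0,1)$ there is $\delta>0$ with
$E_0[\exp(\delta(X^*)^\gamma)]<\infty$.
\end{known}

Let $m=E_0[X_{\tau_1}\mid D=\infty]$. Then $m\cdot\ell\ge1$, so $m\ne0$.
Permuting and reflecting the coordinates does not affect the statement of
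Theorem \ref{thm:tau}, so in proving it we assume that
\[
m_1\ge m_2\ge\dots\ge m_d\ge0,\qquad m_1>0.
\]
Fix an integer $A\ge E_0[X^*\mid D=\infty]+1$. In particular $|m|\le A-1$.

\subsection{Crossing one block}

For $n\ge1$ let $z=z(n)=(\lfloor nm_1\rfloor,\dots,\lfloor nm_d\rfloor)$,
which is nonzero for large $n$. We call $y+B_{An}$ the \emph{block} at $y$,
and put
\[
G_n(y)=P_{y,\omega}\big(H^+_{y+z}<T_{y+B_{An}}\big).
\]
This variable depends only on the environment in the block at $y$, and it has
the law of $G_n:=G_n(0)$. Forcing the walk along a fixed path to $z$ would
cost a factor exponential in $n$. The next lemma says that the true cost is
smaller, because the walk comes close to $z$ by itself.

\begin{lemma}\label{lem:block}
For every $p>0$ there is $C$ such that $\E[G_n^{-p/n}]\le1+Cn^{-1/6}$ for all
large $n$.
\end{lemma}

\begin{proof}
By Theorems \ref{thm:A} and \ref{thm:T}, $X_{\tau_n}$ is a sum of $n$
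independent square integrable vectors, all but the first identically
distributed with mean $m$. Hence $E_0[|X_{\tau_n}-z|^2]\le Cn$. Likewise,
$\max_{k\le\tau_n}|X_k|$ is at most the sum of the radii of the first $n$
pieces, and this sum has mean at most $(A-1)n+C$ and variance at most $Cn$.
Let $F$ be the event that the walk visits $z+B_{n^{2/3}}$ before leaving
$B_{An}$. Chebyshev's inequality gives $P_0(F^c)\le Cn^{-1/3}$.

By Markov's inequality, \eqref{eq:w} and a union bound, outside a set of
environments of probability at most $Cn^{-1/3}$ we have both
\[
P_{0,\omega}(F)\ge\tfrac12\qquad\text{and}\qquad
\min_{x\in B_{An}}w(x)\ge n^{-(d+1)/\eta}.
\]
The box $z+B_{n^{2/3}}$ lies in $B_{An}$, and each of its points is joined to
$z$ inside it by at most $dn^{2/3}$ steps. In these environments, therefore,
$G_n\ge\frac12\exp(-Cn^{2/3}\log n)$. So for large $n$,
\begin{equation}\label{eq:typical}
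\P\big(G_n<\exp(-n^{5/6})\big)\le Cn^{-1/3}.
\end{equation}

In every environment, $G_n$ is at least the product of $w$ along a fixed
shortest path from $0$ to $z$. This path has at most $dAn$ steps, so
$\E[G_n^{-\eta}]\le e^{Cn}$ by \eqref{eq:w}. For $n\ge2p/\eta$, Jensen's
inequality gives $\E[G_n^{-2p/n}]\le C$. We split according to the event in
\eqref{eq:typical} and use the Cauchy--Schwarz inequality:
\[
\E[G_n^{-p/n}]\le\exp(pn^{-1/6})+\E[G_n^{-2p/n}]^{1/2}\,(Cn^{-1/3})^{1/2}
\le1+Cn^{-1/6}.\qedhere
\]
\end{proof}

\subsection{Escaping from a large box}

We now give the walk $n$ different routes out of a large box. In the
geometric mean of the resulting bounds, the factors belonging to one route
are raised to the power $1/n$. This power is small enough for \eqref{eq:w}
and Lemma \ref{lem:block} to apply.

\begin{proposition}\label{prop:escape}
Assume $(L)_\kappa$ and let $1\le s<\kappa$. Then for all integers $L\ge1$,
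\[
\|\pi_L^{-1}\|_s\le\exp(CL^\theta),\qquad\text{where }\
\theta=\frac{2d+5/6}{2d+1}<1.
\]
\end{proposition}

\begin{proof}
By monotonicity we may take $L$ large. Let $n$ be the least integer with
$m_1n^{2d+1}/2>L$. Then $n$ is large, $n^{2d+1}\le CL$ and $z_1\ge m_1n/2$.
Put $r=5An^2$, $N=n^{2d}$, and
\[
S_j=\{x\in\Z^d:|x|=5Anj\},\qquad y_{j,t}=5Anj\,e_2+tz
\qquad(1\le j\le n,\ 0\le t\le N).
\]
The sets $S_j$ are disjoint subsets of $B_r\setminus\{0\}$, and each is
connected because $d\ge2$. We have $y_{j,0}\in S_j$, and $y_{j,N}\notin B_L$
because $Nz_1>L$. The block at $y_{j,t}$ does not contain $0$, since the
second coordinate of $y_{j,t}$ is at least $5An$.

Fix $j$. With quenched probability at least $\pi_r$, the walk reaches $S_j$
before returning to $0$. From there it can follow a self-avoiding path in
$S_j$ to $y_{j,0}$. It can then go from $y_{j,t}$ to $y_{j,t+1}$ within the
block at $y_{j,t}$, for $t=0,\dots,N-1$. If it does all this, it leaves $B_L$
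before returning to $0$. By the strong Markov property,
\begin{equation}\label{eq:route}
\pi_L\ge\pi_r\prod_{x\in S_j}w(x)\prod_{t=0}^{N-1}G_n(y_{j,t}),
\qquad1\le j\le n.
\end{equation}
Fix an integer $K>4A/m_1$. Take the geometric mean of \eqref{eq:route} over
$j$, and group the indices $t\in\{0,\dots,N-1\}$ by their residue modulo $K$.
This gives
\begin{equation}\label{eq:mean}
\pi_L^{-1}\le\pi_r^{-1}\,Y\,Z_1\cdots Z_K,
\end{equation}
where
\[
Y=\prod_{x\in B_r}w(x)^{-1/n},\qquad
Z_i=\prod_{j=1}^n\ \prod_{t\equiv i\ (\mathrm{mod}\ K)}G_n(y_{j,t})^{-1/n}.
\]

The factors of each $Z_i$ are independent, because their blocks are disjoint.
Indeed, suppose that the blocks at $y_{j,t}$ and $y_{j',t'}$ meet. The first
coordinates give $|t-t'|z_1\le2An$, and so $|t-t'|<K$. Since
$0\le z_2\le z_1$, the second coordinates give
$5An|j-j'|\le2An+|t-t'|z_2\le4An$, and so $j=j'$.

Define $p$ by $1/s=1/\kappa+(K+1)/p$. It does not depend on $n$, so we may
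assume $p/n\le\eta$. By \eqref{eq:w} and Lemma \ref{lem:block},
\[
\E[Y^p]\le\E[w(0)^{-\eta}]^{|B_r|}\le\exp(Cn^{2d}),\qquad
\E[Z_i^p]\le(1+Cn^{-1/6})^{nN}\le\exp(Cn^{2d+5/6}).
\]
Also $\E[\pi_r^{-\kappa}]\le\exp(Cn^{2d})$ by $(L)_\kappa$. H\"older's
inequality applied to \eqref{eq:mean} gives
\[
\|\pi_L^{-1}\|_s\le\|\pi_r^{-1}\|_\kappa\,\|Y\|_p\prod_{i=1}^K\|Z_i\|_p
\le\exp(Cn^{2d+5/6})\le\exp(CL^\theta).\qedhere
\]
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
Fix $s\in(a,\kappa)$ and $\gamma\in(\theta,1)$. If $x\in B_L$, then
$B_L\subset x+B_{2L}$. So under $P_{0,\omega}$ the number of visits to $x$
before $T_{B_L}$ is stochastically dominated by a geometric variable with
success probability $P_{x,\omega}(T_{x+B_{2L}}<H_x^+)$. Under $\P$, this
probability has the law of $\pi_{2L}$. A geometric variable with success
probability $u$ has $s$-th moment at most $Cu^{-s}$. Summing over $x\in B_L$
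with Minkowski's inequality, and using Proposition \ref{prop:escape}, we get
\[
E_0\big[T_{B_L}^s\big]^{1/s}\le C\,|B_L|\,\|\pi_{2L}^{-1}\|_s
\le\exp(CL^\theta).
\]
On the event $\{X^*=L\}$ we have $\tau_1<T_{B_L}$. By H\"older's inequality
and Theorem \ref{thm:T},
\[
E_0[\tau_1^a]\le\sum_{L\ge1}E_0\big[T_{B_L}^s\big]^{a/s}P_0(X^*=L)^{1-a/s}
\le C\sum_{L\ge1}\exp\big(CL^\theta-\delta(1-a/s)L^\gamma\big).
\]
The last series converges because $\gamma>\theta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:X} and \ref{thm:B}]
Lemma \ref{lem:X}, respectively Lemma \ref{lem:B}, gives $(L)_\kappa$ for
some $\kappa>1$. By Theorem \ref{thm:tau}, $E_0[\tau_1]<\infty$. By Theorem
\ref{thm:A}, $X_n/n$ converges a.s.\ to $v=m/E_0[\tau_1\mid D=\infty]$, and
$v\cdot\ell>0$ because $m\cdot\ell\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
The same lemmas now give $\kappa>2$, so $E_0[\tau_1^a]<\infty$ for some
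$a>2$. We apply the theorem of Bouchet, Sabot and dos Santos
\cite[Theorem 1.1]{BSS16}. For a nearest neighbor walk in an i.i.d.\ elliptic
environment with $d\ge2$, it gives the quenched convergence, with a
deterministic non-degenerate covariance, under two hypotheses: the conclusion
of Theorem \ref{thm:T} holds for some $\gamma$, and
$E_0[\tau_1^2(\log\tau_1)^h]<\infty$ for some $h>1+1/\gamma$. Both are
satisfied here. The annealed convergence follows by averaging over $\omega$.
\end{proof}

\section{Conditions $(X)_a$ and $(P)_M$: extension and
comparison}\label{sec:comp}

\subsection{A computable condition in every dimension}

For $d\ge2$, let $q$ range over the $2^d$ sets
$\{\sigma_1e_1,\dots,\sigma_de_d\}$ with $\sigma_i=\pm1$. Suppose that there
are exponents $\alpha_q\ge0$ with
\[
\E\Big[\prod_q\Big(\max_{e\in q}\omega(0,e)\Big)^{-\alpha_q}\Big]<\infty.
\]
The second half of the proof of Lemma \ref{lem:X}, with one greedy path for
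each $q$, gives $(L)_\kappa$ with $\kappa=\sum_q\alpha_q$. Under $(E)_0$ and
$(P)_M^\ell$ with $M\ge15d+5$, the walk is therefore ballistic if $\kappa>1$,
and it satisfies both central limit theorems if $\kappa>2$.

\subsection{The polynomial condition for slabs}

In \cite{RR22} the polynomial condition is assumed with $M>15d+5$ and is
written as follows. For all $\ell'$ near $\ell$ and all large $L$, the walk
leaves the slab $\{x:|x\cdot\ell'|\le L\}$ on the negative side with
$P_0$-probability at most $L^{-M}$. We check that this implies \eqref{eq:P}
with exponent $15d+5$, so that our statements contain those of \cite{RR22}.

Take $L$ large, with no lattice point on $\{|x\cdot\ell|=L\}$, and let
$\tilde L=L^3$. Then $P_0(X_{T_V}\cdot\ell<-L)\le L^{-M}$. Fix a small
$\varepsilon>0$, and let $\ell'$ range over the $2(d-1)$ unit vectors in the
directions $\ell\pm\varepsilon u_i$. If $|X_{T_V}\cdot\ell|<L$, the walk has
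left $V$ through a lateral side, and so $X_{T_V}\cdot\ell'<-L^2$ for one such
$\ell'$. Cut the path each time $X_k\cdot\ell'$ has changed by more than $L^2$
since the previous cut. Then the first piece with a negative change starts at
a point of $V$. The starting points of the pieces up to that one are
distinct, because their projections on $\ell'$ increase. By the quenched
strong Markov property and a sum over the starting point, this event has
$P_0$-probability at most $|V|L^{-2M}$ for each $\ell'$. Hence, for large $L$,
\[
P_0(X_{T_V}\cdot\ell<L)\le L^{-M}+CL^{3d-2M}\le L^{-(15d+5)}.
\]

\end{document}
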